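\documentclass[12pt]{article}

\usepackage{amsthm, amsmath, amssymb, tikz}
\usepackage[scale=0.765]{geometry}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\ZFC}{ZFC}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\CH}{CH}

\newcommand{\arrows}{\rightarrow}
\newcommand{\doesntarrow}{\nrightarrow}
\newcommand{\lex}{\vartriangleleft}

\newtheorem{notation}{Notation}[section]
\newtheorem{definition}[notation]{Definition}
\newtheorem{claim}[notation]{Claim}
\newtheorem{fact}[notation]{Fact}
\newtheorem{theorem}[notation]{Theorem}
\newtheorem{corollary}[notation]{Corollary}
\newtheorem{lemma}[notation]{Lemma}
\newtheorem{question}[notation]{Question}
\newtheorem{problem}[notation]{Problem}

\renewenvironment{proof}{\noindent Proof.}{\hspace*{\fill}$\blacksquare$\par\medskip}
\newenvironment{nestedproof}{\noindent Proof of Claim:}{\hspace*{\fill}$\blacksquare$(Claim)\par\medskip}

\title{A problem of Erd\H{o}s on $\omega_1^2$ and graphs of large girth}
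\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s asked whether $\omega_1^2 \arrows (\omega_1\omega, G)$ holds for every graph $G$ of size at most $\aleph_1$ which contains neither $K_4$ nor $K_{\aleph_0,\aleph_0}$, and whether it holds at least for the finite ones. We answer both questions. A countable triangle-free graph refutes the first statement in $\ZFC$. The second is independent of $\ZFC$: under the continuum hypothesis the relation fails for finite graphs $G$ of arbitrarily large girth. The same graphs satisfy $(\kappa^+)^2 \doesntarrow (\kappa^+\kappa, G)$ whenever $\kappa$ is regular and $2^\kappa = \kappa^+$. In the other direction, $\ZFC$ proves the relation for all finite $3$-colourable graphs and for finite graphs of arbitrarily large chromatic number.

\medskip
\noindent{\bfseries Mathematics Subject Classification:} 03E02, 03E50, 05C55, 05C63, 05D40.
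\end{abstract}

\section{Introduction}

Partition relations between ordinals often turn out to be questions about finite graphs. Weinert \cite{W14}, for instance, expresses the Ramsey numbers $r(\omega^2 m, n)$ and, under Martin's axiom, $r(\omega_1\omega m, n)$ in terms of finite coloured digraphs. Here we consider a problem of Erd\H{o}s in which the finite graph is the unknown: which graphs have to occur in a graph on $\omega_1^2$ that has no independent set of order type $\omega_1\omega$?

\begin{notation}
\label{notation}
Products and powers such as $\omega_1\omega$ and $\lambda^2$ are ordinal products and powers, while $2^\kappa$ is a cardinal. For ordinals $\alpha, \beta$ and a graph $G$ we write $\alpha \arrows (\beta, G)$ if every graph on $\alpha$ has an independent set of order type $\beta$ or a subgraph isomorphic to $G$. Subgraphs need not be induced. A natural number $n$ in place of $G$ stands for the complete graph $K_n$. The \emph{girth} of a graph is the length of its shortest cycle.

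Let $\lambda$ be an infinite successor cardinal. We fix a partition of $\lambda$ into $\lambda$ sets of size $\lambda$, called \emph{rows} and indexed by $\lambda$, and we write $r(v)$ for the index of the row containing $v$. Let
\[
u \lex v \quad\text{if and only if}\quad r(u) < r(v), \text{ or } r(u) = r(v) \text{ and } u < v.
\]
Then $\langle \lambda, \lex\rangle$ has order type $\lambda^2$. A graph on $\lambda^2$ will be given as a graph with vertex set $\lambda$, and order types of sets of vertices always refer to $\lex$. The symbol $<$ denotes the usual order of the ordinals.
\end{notation}

Erd\H{o}s and Hajnal proved in $\ZFC$ that $\omega_1^2 \arrows (\omega_1\omega, 3)$, see \cite{EH70, EH71}. Baumgartner and Hajnal \cite{BH87}, building on a construction of Hajnal \cite{H71}, showed that the triangle cannot be replaced by $K_4$.

\begin{theorem}[Baumgartner and Hajnal]
\label{bh}
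If $\kappa$ is regular and $2^\kappa = \kappa^+$ then $(\kappa^+)^2 \doesntarrow (\kappa^+\kappa, 4)$.
\end{theorem}

Chen, Garti and Weinert \cite{CGW20} derived the same conclusion from weaker hypotheses, among them $\mathfrak{d}_\kappa = \kappa^+$. For $\kappa = \omega$ some hypothesis is needed, by the following result from \cite{B89}.

\begin{theorem}[Baumgartner]
\label{ma}
$\MA_{\aleph_1}$ implies $\omega_1\omega \arrows (\omega_1\omega, n)$ for every natural number $n$.
\end{theorem}

Erd\H{o}s \cite{E87} asked whether $K_4$ is the only obstacle. Baumgartner had shown that among infinite graphs $K_{\aleph_0,\aleph_0}$ has to be excluded too, which led to the following form of the question. It is Problem 597 in \cite{Bl}.

\begin{question}[Erd\H{o}s]
\label{erdos}
Let $G$ be a graph on at most $\aleph_1$ vertices which contains neither $K_4$ nor $K_{\aleph_0,\aleph_0}$. Does $\omega_1^2 \arrows (\omega_1\omega, G)$ hold? Does it hold if $G$ is finite?
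\end{question}

Our main result says that under the continuum hypothesis even the exclusion of all short cycles does not suffice.

\begin{theorem}
\label{main}
For every natural number $g$ there is a finite graph $G$ of girth greater than $g$ such that
\[
(\kappa^+)^2 \doesntarrow (\kappa^+\kappa, G)
\]
for every infinite regular cardinal $\kappa$ with $2^\kappa = \kappa^+$. In particular $\CH$ implies $\omega_1^2 \doesntarrow (\omega_1\omega, G)$.
\end{theorem}

Every finite graph is contained in some $K_n$, so Theorems \ref{ma} and \ref{main} together settle the finite case of Question \ref{erdos}.

\begin{corollary}
If $\ZFC$ is consistent, then the statement that $\omega_1^2 \arrows (\omega_1\omega, G)$ holds for all finite $K_4$-free graphs $G$ is independent of $\ZFC$. For each $g$, the same is true of the statement that it holds for all finite graphs of girth greater than $g$.
\end{corollary}

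The infinite case is much easier and needs no additional hypothesis.

\begin{theorem}
\label{countable}
There is a countable graph $S$ containing neither a triangle nor $K_{\aleph_0,\aleph_0}$ such that $\omega_1^2 \doesntarrow (\omega_1 + 1, S)$.
\end{theorem}

We also prove that many finite graphs do have to occur. A more precise statement is given in Theorem \ref{zykov}.

\begin{theorem}
\label{positive}
The relation $\omega_1^2 \arrows (\omega_1\omega, G)$ holds for every finite $3$-colourable graph $G$. It also holds for finite graphs $G$ of arbitrarily large chromatic number.
\end{theorem}

The proof of Theorem \ref{main} has two parts. In Section \ref{infinite} we build a graph on $(\kappa^+)^2$ by the kind of recursion used in \cite{H71, BH87}, with the choices governed by a subadditive function of Todor\v{c}evi\'c. This graph contains no copy of a certain tree on nine vertices on which the function behaves homogeneously. In Section \ref{finite} we find a finite graph of large girth every embedding of which would produce such a copy. Ramsey's theorem alone does not give this, since in a graph of large girth the copies of the tree are sparse among all sets of nine vertices. The point is that a subadditive function on $n$ points can be approximated by one of only $n^{O(n)}$ objects, which is few enough for a probabilistic argument.

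\section{A graph without large independent sets}
\label{infinite}

\begin{definition}
Let $\langle V, <\rangle$ be a linear order and let $\rho$ map the two-element subsets of $V$ to ordinals. We write $\rho(a,b)$ for $\rho(\{a,b\})$. The function $\rho$ is \emph{subadditive} if for all $a < b < c$,
\begin{align}
\label{sub1} \rho(a,b) &\leqslant \max\{\rho(a,c), \rho(b,c)\},\\
\label{sub2} \rho(a,c) &\leqslant \max\{\rho(a,b), \rho(b,c)\}.
\end{align}
\end{definition}

The following is due to Todor\v{c}evi\'c. See \cite{T87} and Sections 3.1 and 9.1 of \cite{T07}.

\begin{fact}
\label{rho}
For every infinite regular cardinal $\kappa$ there is a subadditive $\rho : [\kappa^+]^2 \longrightarrow \kappa$ such that for all $\beta < \kappa^+$ and $\sigma < \kappa$ the set $\{\alpha < \beta \mid \rho(\alpha,\beta) \leqslant \sigma\}$ has size less than $\kappa$.
\end{fact}

For the rest of this section let $\kappa$ be regular, let $\lambda = \kappa^+ = 2^\kappa$ and let $\rho$ be as in Fact \ref{rho}. For $A \subseteq \lambda$ with $|A| < \kappa$ put
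\[
\|A\| := \sup\{\rho(a,b) \mid a, b \in A,\ a < b\},
\]
where $\sup\emptyset = 0$. By regularity $\|A\| < \kappa$.

A \emph{target} is a subset of $\lambda$ which meets exactly $\kappa$ rows, each of them in exactly $\kappa$ elements. As $\lambda^\kappa = \lambda$, we may list the targets as $\langle T_\nu \mid \nu < \lambda\rangle$. A vertex $x < \lambda$ is \emph{responsible} for $T_\nu$ if $\nu < x$ and every $y \in T_\nu$ satisfies $y < x$ and $r(y) > r(x)$. Each vertex is responsible for at most $\kappa$ targets.

By recursion on $x < \lambda$ we define the set of \emph{children} of $x$. List the targets for which $x$ is responsible in a sequence of length at most $\kappa$ and pick one child from each of them in turn. Suppose that we have reached the target $T$ and that $P$ is the set of children of $x$ picked so far, so that $|P| < \kappa$. Let
\[
\sigma := \|\{r(w) \mid w \in P \cup \{x\}\}\| \qquad\text{and}\qquad \tau := \|P \cup \{x\}\|.
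\]
We pick the next child $y \in T$ subject to four conditions.
\begin{enumerate}
\item[(C1)] $r(y) \neq r(w)$ for all $w \in P$.
\item[(C2)] $\rho(r(y), r(w)) > \sigma$ for all $w \in P$ with $r(w) > r(y)$.
\item[(C3)] $\rho(y,x) > \tau$.
\item[(C4)] $y$ is not a child of any $u < x$ with $\rho(u,x) \leqslant \tau$.
\end{enumerate}
This is possible. Conditions (C1) and (C2) concern only the row of $y$. By Fact \ref{rho} and the regularity of $\kappa$ they exclude fewer than $\kappa$ rows, so we can fix an admissible row which meets $T$. Condition (C3) excludes fewer than $\kappa$ elements of $T$. In (C4) there are fewer than $\kappa$ vertices $u$ to consider. Their children have been defined already, and by (C1) each of them has at most one child in the fixed row. As $T$ has $\kappa$ elements in that row, a suitable $y$ remains.

Let $\Gamma$ be the graph on $\lambda$ in which every vertex is joined to its children. Note that
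\begin{equation}
\label{edges}
\text{if $\{x,y\}$ is an edge and $x \lex y$, then $y$ is a child of $x$, $r(x) < r(y)$ and $y < x$.}
\end{equation}

\begin{lemma}
\label{noindependent}
$\Gamma$ has no independent set of order type $\lambda\kappa$.
\end{lemma}

\begin{proof}
Let $X$ have order type $\lambda\kappa$ and let $B$ be the set of indices of the rows which meet $X$ in $\lambda$ elements. A set which meets every row in at most $\kappa$ elements has order type at most $\lambda$. So if $B$ had order type $\theta < \kappa$, then $X$ would have order type at most $\lambda(2\theta + 1) < \lambda\kappa$. Hence $|B| \geqslant \kappa$.

Let $\alpha := \min B$. There is a target $T_\nu \subseteq X$ all of whose elements lie in rows of index greater than $\alpha$. Choose $x \in X$ with $r(x) = \alpha$ which is greater than $\nu$ and than all elements of $T_\nu$. Then $x$ is responsible for $T_\nu$, so it has a child in $X$.
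\end{proof}

We now describe what $\Gamma$ omits.

\begin{definition}
\label{frame}
A \emph{frame} on a set $V$ consists of two linear orders $<_1$ and $<_2$ on $V$ and two functions $\rho_1$ and $\rho_2$ such that $\rho_i$ is subadditive with respect to $<_i$. A set $X \subseteq V$ is \emph{homogeneous} if the two orders are equal or opposite on $X$, and each of the following three inequalities holds either for all or for none of the indicated quadruples from $X$.
\begin{enumerate}
\item[\textup{(H1)}] $\rho_1(a,b) > \rho_1(c,d)$, for $a <_1 b <_1 c <_1 d$.
\item[\textup{(H2)}] $\rho_1(b,c) > \rho_1(a,d)$, for $a <_1 b <_1 c <_1 d$.
\item[\textup{(H3)}] $\rho_2(a,b) > \rho_2(c,d)$, for $a <_2 b <_2 c <_2 d$.
\end{enumerate}
\end{definition}

We give $\lambda$ the frame in which $<_1$ is $\lex$, $<_2$ is $<$, $\rho_2$ is $\rho$ and
\[
\rho_1(u,v) := \begin{cases} \rho(r(u), r(v)) & \text{if } r(u) \neq r(v),\\ 0 & \text{otherwise.}\end{cases}
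\]
The function $\rho_1$ is subadditive with respect to $\lex$. For three vertices in distinct rows this follows from the subadditivity of $\rho$. In the remaining case one of $\rho_1(a,b)$ and $\rho_1(b,c)$ is $0$ and the other equals $\rho_1(a,c)$.

\begin{definition}
The \emph{tree of} a sequence $\langle x, u_3, u_4, u_5, y_1, y_2, y_3, y_4, y_5\rangle$ of nine distinct vertices has the edges $\{x, y_j\}$ for $1 \leqslant j \leqslant 5$ and $\{u_j, y_j\}$ for $3 \leqslant j \leqslant 5$.
\end{definition}

\begin{center}
\begin{tikzpicture}[scale=1.25, vertex/.style={circle, fill=black, inner sep=2pt}]
\node[vertex, label=below:$x$] (x) at (0,0) {};
\foreach \j in {3,4,5} {\node[vertex, label=above:$u_\j$] (u\j) at (\j-2,0) {};}
\foreach \j in {1,2,3,4,5} {\node[vertex, label=right:$y_\j$] (y\j) at (\j+3,0) {};}
\foreach \j in {1,2,3,4,5} {\draw[thick] (x) to[bend left=42] (y\j);}
\foreach \j in {3,4,5} {\draw[thick] (u\j) to[bend right=35] (y\j);}
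\end{tikzpicture}
\end{center}

\begin{lemma}
\label{notree}
There is no $\lex$-increasing sequence of nine vertices whose terms form a homogeneous set and whose tree is a subgraph of $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $\langle x, u_3, u_4, u_5, y_1, \dots, y_5\rangle$ is such a sequence and let $X$ be the set of its terms. By \eqref{edges}, every $y_j$ is a child of $x$, and $y_j$ is a child of $u_j$ for $j \geqslant 3$. Also by \eqref{edges}, the two orders are not equal on $X$. So they are opposite:
\[
y_5 < y_4 < y_3 < y_2 < y_1 < u_5 < u_4 < u_3 < x.
\]
By (C1) we have $r(x) < r(y_1) < \dots < r(y_5)$. Below, ``before'' and ``after'' refer to the order in which the children of $x$ were picked.

\begin{claim}
\label{h3fails}
\textup{(H3)} fails for all quadruples from $X$.
\end{claim}

\begin{nestedproof}
Otherwise it holds for all of them. Let $y_j$ be the one of $y_3, y_4, y_5$ which was picked last, and let $a < b$ be the other two. When $y_j$ was picked, $a$ and $b$ belonged to $P$, so $\rho(a,b) \leqslant \tau$. Applying (H3) to $a < b < u_j < x$ gives $\rho(u_j, x) < \tau$. As $y_j$ is a child of $u_j$, this contradicts (C4).
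\end{nestedproof}

\begin{claim}
\label{late}
One of $y_1$ and $y_2$ was picked after all of $y_3, y_4, y_5$.
\end{claim}

\begin{nestedproof}
Otherwise some $y_j$ with $j \geqslant 3$ was picked after both $y_1$ and $y_2$. Then (C3) gives
\[
\rho(y_j, x) > \max\{\rho(y_1, x), \rho(y_2, x)\}.
\]
By \eqref{sub2} we have $\rho(y_j, x) \leqslant \max\{\rho(y_j, y_2), \rho(y_2, x)\}$. Hence $\rho(y_j, y_2) \geqslant \rho(y_j, x) > \rho(y_1, x)$. So (H3) holds for $y_j < y_2 < y_1 < x$, contrary to Claim \ref{h3fails}.
\end{nestedproof}

Let $y \in \{y_1, y_2\}$ be as in Claim \ref{late}. When $y$ was picked, $y_3, y_4, y_5$ belonged to $P$. So (C2) with $w = y_3$ yields
\[
\rho_1(y, y_3) > \rho_1(y_4, y_5) \qquad\text{and}\qquad \rho_1(y, y_3) > \rho_1(x, y_4).
\]
The first inequality is an instance of (H1) and the second is an instance of (H2). By homogeneity, (H1) and (H2) hold for all quadruples from $X$. Using (H1) once and (H2) twice we get
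\[
\rho_1(y_1, y_2) > \rho_1(y_3, y_4) > \max\{\rho_1(y_1, y_5), \rho_1(y_2, y_5)\}.
\]
This contradicts \eqref{sub1} for $y_1 \lex y_2 \lex y_5$.
\end{proof}

\section{Homogeneous sets in sparse hypergraphs}
\label{finite}

By a \emph{$k$-tuple} we mean a sequence of $k$ distinct elements. A \emph{cycle of length} $j \geqslant 2$ in an indexed family of $k$-tuples consists of members $E_1, \dots, E_j$ with distinct indices and distinct elements $v_1, \dots, v_j$ such that $v_i$ and $v_{i+1}$ are terms of $E_i$ for every $i$, where $v_{j+1} = v_1$.

\begin{theorem}
\label{sparse}
Let $k \geqslant 4$ and $g \geqslant 2$. There are a finite set $V$ and a family $\mathcal{E}$ of $k$-tuples from $V$ without cycles of length at most $g$ such that, for every frame on $V$, some member of $\mathcal{E}$ is $<_1$-increasing and its terms form a homogeneous set.
\end{theorem}

The overall method is that of Ne\v{s}et\v{r}il and R\"odl \cite{NR78}, who dealt with linear orders by applying a union bound to a sparse hypergraph of the kind constructed by Erd\H{o}s and Hajnal \cite{EH66}. Frames are too numerous for such a bound, so we first replace them by approximations.

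\begin{lemma}
\label{counting}
On a linear order with $n$ elements there are at most $n^{qn}$ subadditive functions with values in $\{1, \dots, q\}$.
\end{lemma}

\begin{proof}
Let $\rho$ be such a function and let $1 \leqslant j \leqslant q$. Put
\[
L_j(b) := \{a < b \mid \rho(a,b) \leqslant j\}.
\]
Let $p_j(b)$ be the largest element of $L_j(b)$, or $b$ itself if $L_j(b)$ is empty. Suppose that $a < p_j(b) < b$. Since $\rho(p_j(b), b) \leqslant j$, the inequalities \eqref{sub1} and \eqref{sub2} show that $\rho(a,b) \leqslant j$ if and only if $\rho(a, p_j(b)) \leqslant j$. Therefore
\[
L_j(b) = \{p_j(b)\} \cup L_j(p_j(b)) \qquad\text{whenever } p_j(b) \neq b.
\]
By induction on $b$, the function $p_j$ determines all the sets $L_j(b)$. So $\rho$ is determined by $p_1, \dots, p_q$, and there are at most $n^n$ possibilities for each of these.
\end{proof}

\begin{lemma}
\label{approximation}
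For every $k \geqslant 4$ there are $C$ and $\delta > 0$ with the following property. If $V$ is a sufficiently large finite set, of size $n$, then there is a collection $\mathbb{F}$ of at most $n^{Cn}$ families of $k$-tuples from $V$ such that
\begin{enumerate}
\item every family in $\mathbb{F}$ contains at least a proportion $\delta$ of all $k$-tuples from $V$, and
\item for every frame on $V$ there is a family in $\mathbb{F}$ each member of which is $<_1$-increasing and has a homogeneous set of terms.
\end{enumerate}
\end{lemma}

\begin{proof}
By Ramsey's theorem there is an $m \geqslant k$ such that in every frame each set of $m$ elements has a homogeneous subset of $k$ elements. Indeed, colour each pair according to whether the two orders agree on it, and each quadruple by the truth values of (H1), (H2) and (H3). Put $\varepsilon := m^{-4}$ and $q := 2m^4 + 1$, and let $n \geqslant \max\{m, 8\}$.

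Fix a frame on $V$ and $i \in \{1,2\}$. The \emph{weight} of a set of values of $\rho_i$ is the proportion of the pairs from $V$ whose value lies in it. We cut the range of $\rho_i$ into consecutive intervals, starting from the bottom. If the least value not yet used has weight greater than $\varepsilon$, it forms an interval by itself. Otherwise we take the longest interval which starts at this value and has weight at most $\varepsilon$. Any two consecutive intervals have total weight greater than $\varepsilon$, so there are at most $q$ intervals. Call an interval \emph{thick} if it contains more than one value. Thick intervals have weight at most $\varepsilon$.

Number the intervals in increasing order and let $\bar\rho_i(a,b) \in \{1, \dots, q\}$ be the number of the interval containing $\rho_i(a,b)$. As $\bar\rho_i$ is the composition of $\rho_i$ with a nondecreasing function, it is subadditive. So $<_1, <_2, \bar\rho_1, \bar\rho_2$ form a frame. This frame, together with the two sets of numbers of thick intervals, is the \emph{sketch} of the given frame. By Lemma \ref{counting} the number of possible sketches is at most
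\[
(n!)^2 \cdot n^{2qn} \cdot 4^q \leqslant n^{(2q+3)n}
\]
for large $n$.

Say that two disjoint pairs \emph{clash} if, for some $i$, their values under $\rho_i$ lie in the same thick interval. If two disjoint pairs $e$ and $e'$ do not clash, then for both $i$,
\[
\rho_i(e) > \rho_i(e') \quad\text{if and only if}\quad \bar\rho_i(e) > \bar\rho_i(e').
\]
Each of (H1), (H2) and (H3) compares two disjoint pairs. Hence a set which contains no clashing pairs is homogeneous in the given frame if and only if it is homogeneous in the frame of the sketch. Call a set of $k$ elements \emph{good} if it contains no clashing pairs and is homogeneous. Then the family of $<_1$-increasing enumerations of good sets depends only on the sketch. Let $\mathbb{F}$ be the collection of all families obtained in this way. It satisfies the second assertion and has at most $n^{(2q+3)n}$ members.

It remains to count good sets. For each $i$, a given pair has its value in a common thick interval with at most $\varepsilon\binom{n}{2}$ pairs. So two disjoint pairs chosen uniformly at random clash with probability at most
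\[
2\varepsilon\binom{n}{2} \Big/ \binom{n-2}{2} \leqslant 4\varepsilon.
\]
A set of $m$ elements contains $3\binom{m}{4} \leqslant m^4/8$ unordered couples of disjoint pairs. Consequently at least half of all $m$-element subsets of $V$ contain no clashing pairs. By the choice of $m$, each of these has a good subset. Choosing first a random $m$-element set and then a random $k$-element subset of it, we see that the proportion of good sets among all $k$-element sets is at least $1/\big(2\binom{m}{k}\big)$. Thus the first assertion holds with $\delta := 1/\big(2\binom{m}{k}k!\big)$.
\end{proof}

Now we prove Theorem \ref{sparse}.

\medskip
\begin{proof}
Let $V$ have $n$ elements, where $n$ is large, and let $C$, $\delta$ and $\mathbb{F}$ be as in Lemma \ref{approximation}. Put $M := \lfloor n^{1 + 1/(2g)}\rfloor$ and choose $k$-tuples $E_1, \dots, E_M$ from $V$ independently and uniformly at random.

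A random $k$-tuple contains two given elements with probability at most $(k/n)^2$. So the expected number of cycles of length at most $g$ is at most
\[
\sum_{j=2}^{g} M^j n^j \Big(\frac{k}{n}\Big)^{2j} \leqslant g k^{2g} n^{1/2}.
\]
By Markov's inequality, the probability that there are more than $n$ such cycles tends to $0$.

For a fixed family in $\mathbb{F}$, the probability that $E_i$ belongs to it for at most $n$ indices $i$ is at most $\binom{M}{n}(1-\delta)^{M-n}$. The probability that this happens for some family in $\mathbb{F}$ is therefore at most
\[
n^{Cn} M^n e^{-\delta(M-n)}.
\]
This tends to $0$, because $M/(n\log n)$ tends to infinity.

So we may fix a choice with at most $n$ cycles of length at most $g$ in which every family in $\mathbb{F}$ contains $E_i$ for more than $n$ indices $i$. Delete one member from each of these cycles and let $\mathcal{E}$ be what is left. Then $\mathcal{E}$ has no cycle of length at most $g$, and it still meets every family in $\mathbb{F}$. The second assertion of Lemma \ref{approximation} finishes the proof.
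\end{proof}

We can now prove Theorem \ref{main}.

\medskip
\begin{proof}
We may assume that $g \geqslant 2$. Let $V$ and $\mathcal{E}$ be given by Theorem \ref{sparse} for $k = 9$. Let $G$ be the graph on $V$ which is the union of the trees of the members of $\mathcal{E}$.

\begin{claim}
The girth of $G$ is greater than $g$.
\end{claim}

\begin{nestedproof}
As $\mathcal{E}$ has no cycle of length $2$, each edge of $G$ comes from exactly one member of $\mathcal{E}$. Suppose that $G$ has a cycle of length at most $g$. Its edges cannot all come from the same member, since each member contributes a tree. Cut the cycle at the vertices where the member changes. This gives a cyclic sequence of at most $g$ members of $\mathcal{E}$ in which consecutive members are distinct and are linked by pairwise distinct vertices. A shortest stretch of this sequence leading from a member back to the same member is a cycle in $\mathcal{E}$ of length at most $g$, which is impossible.
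\end{nestedproof}

Now let $\kappa$ be regular with $2^\kappa = \kappa^+ = \lambda$ and let $\Gamma$ be the graph of Section \ref{infinite}. By Lemma \ref{noindependent} it has no independent set of order type $\lambda\kappa$. Suppose that it contains a copy of $G$, and identify $V$ with the vertex set of this copy. The frame on $\lambda$ restricts to a frame on $V$. So some member of $\mathcal{E}$ is $\lex$-increasing and has a homogeneous set of terms. Its tree is a subgraph of $G$ and hence of $\Gamma$. This contradicts Lemma \ref{notree}.
\end{proof}

\section{A countable counterexample}

We prove Theorem \ref{countable}. The graph $S$ is the \emph{shift graph} of Erd\H{o}s and Hajnal. Its vertices are the pairs $\langle a,b\rangle$ with $a < b < \omega$, and $\langle a,b\rangle$ is joined to $\langle b,c\rangle$ whenever $a < b < c$. The use of Ramsey's theorem below is familiar from the theory of better-quasi-orders.

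\medskip
\begin{proof}
Adjacent vertices of $S$ have different first coordinates. If $\langle a,b\rangle$ were the vertex with least first coordinate in a triangle, the other two vertices would both have first coordinate $b$. So $S$ is triangle-free. All but finitely many neighbours of $\langle a,b\rangle$ have first coordinate $b$. Hence two vertices with infinitely many common neighbours have the same second coordinate. Only finitely many vertices have a given second coordinate, so $S$ contains no $K_{\aleph_0,\aleph_0}$.

Take $\lambda = \omega_1$ in Notation \ref{notation} and join $x$ to $y$ whenever $r(x) < r(y)$ and $y < x$. Let $X$ have order type $\omega_1 + 1$ and let $y$ be its last element. Some row of index less than $r(y)$ contains uncountably many elements of $X$. One of these is greater than $y$ and so is joined to $y$. Thus $X$ is not independent.

Suppose that $f$ embeds $S$ into this graph. For $a < b < c$ we then have $f(b,c) < f(a,b)$ or $r(f(b,c)) < r(f(a,b))$. By Ramsey's theorem there are $a_0 < a_1 < \dots$ such that the same alternative holds for all triples from this sequence. Then either $\langle f(a_i, a_{i+1}) \mid i < \omega\rangle$ or $\langle r(f(a_i, a_{i+1})) \mid i < \omega\rangle$ is an infinite decreasing sequence of ordinals, a contradiction.
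\end{proof}

\section{Graphs which have to occur}

In this section we work in $\ZFC$, with $\lambda = \omega_1$.

\begin{definition}
Let $\mathcal{Z}$ be the least class of finite graphs with the following closure property. If $m \geqslant 0$ and $H_1, \dots, H_m \in \mathcal{Z}$, then $\mathcal{Z}$ contains every graph obtained from the disjoint union of $H_1, \dots, H_m$ by adding an independent set of new vertices, each of which has at most one neighbour in each $H_j$.
\end{definition}

Taking $m = 0$ gives the graphs without edges, and taking single vertices for the $H_j$ gives all finite bipartite graphs. The triangle-free graphs of Zykov \cite{Z49} are built by exactly this operation, so $\mathcal{Z}$ contains graphs of arbitrarily large chromatic number. Theorem \ref{positive} therefore follows from the next result.

\begin{theorem}
\label{zykov}
Let $G$ be a finite graph with an independent set $I$ such that $G - I \in \mathcal{Z}$. Then $\omega_1^2 \arrows (\omega_1\omega, G)$.
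\end{theorem}

For the proof, fix a graph $\Delta$ on $\omega_1^2$ which has no independent set of order type $\omega_1\omega$. We may assume that $\Delta$ has no infinite complete subgraph, as otherwise it contains $G$. We write $N(v)$ for the set of neighbours of $v$ in $\Delta$.

A \emph{cell} is an uncountable subset of a row. A set of vertices is \emph{wide} if it contains cells in infinitely many rows, and \emph{full} if it contains cells in uncountably many rows. If a wide set is split into finitely many parts, one of them is wide. If a full set is split into countably many parts, one of them is full. A vertex \emph{misses} a cell if it has only countably many neighbours in it.

\begin{lemma}
\label{nosequence}
There is no sequence $\langle A_n \mid n < \omega\rangle$ of cells in increasing rows such that, whenever $m < n$, every vertex of $A_n$ misses $A_m$.
\end{lemma}

\begin{proof}
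Suppose that there is such a sequence. Its defining property survives shrinking the cells and passing to a subsequence. By the relation $\omega_1 \arrows (\omega_1, \omega)$ of Dushnik and Miller \cite{DM41} we may assume that each $A_n$ is independent.

Let $W_0 := \bigcup_n A_n$. As long as possible, choose $v_i \in W_i$ such that $W_{i+1} := W_i \cap N(v_i)$ is wide. The $v_i$ are pairwise adjacent, so this process stops at some $W_i$. Replacing the cells by their uncountable intersections with this $W_i$, we may assume that every vertex of $\bigcup_n A_n$ misses all but finitely many of the cells.

Shrink each $A_m$ so that, for some number $k(m)$, all its vertices miss every $A_n$ with $n \geqslant k(m)$. After passing to a subsequence, every vertex of $\bigcup_n A_n$ misses all the cells. Now choose $\omega_1$ distinct vertices by recursion, uncountably many from each cell, each time avoiding the countably many neighbours of the earlier ones. The result is an independent set of order type $\omega_1\omega$, a contradiction.
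\end{proof}

\begin{lemma}
\label{inside}
Every wide set contains a copy of every graph in $\mathcal{Z}$.
\end{lemma}

\begin{proof}
It suffices to consider a wide set $W_0$ which is the union of an $\omega$-sequence of cells in increasing rows. As long as possible, choose a cell $A_n \subseteq W_n$ and a wide set $W_{n+1} \subseteq W_n$, lying in later rows, all of whose vertices miss $A_n$. By Lemma \ref{nosequence} this process stops at some wide set $W$. Only finitely many rows meeting $W$ precede any given one. So
\begin{equation}
\label{stable}
\text{for every cell $A \subseteq W$, the set of vertices of $W$ which miss $A$ is not wide.}
\end{equation}

We show by induction on the construction of $H \in \mathcal{Z}$ that every wide $X \subseteq W$ contains a copy of $H$. Let $H$ be obtained from $H_1, \dots, H_m$ by adding the independent set $J$. Fix a cell $A \subseteq X$. We choose disjoint copies of $H_1, \dots, H_m$ in $X \setminus A$, one after the other. For $s \in J$ and $j \leqslant m$, let $A_s^j$ be the set of vertices of $A$ which are adjacent to the copies of all neighbours of $s$ in $H_1, \dots, H_j$. We make sure that all $A_s^j$ are uncountable. This holds for $j = 0$.

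Suppose that it holds for some $j < m$. By \eqref{stable}, the vertices of $X \setminus A$ which have not been used and which miss none of the finitely many cells $A_s^j$ form a wide set. By the inductive hypothesis this set contains a copy of $H_{j+1}$. Each $s \in J$ has at most one neighbour in $H_{j+1}$, so $A_s^{j+1}$ is uncountable.

At the end, choose distinct vertices from the sets $A_s^m$ to serve as the copies of the vertices $s \in J$.
\end{proof}

\begin{lemma}
\label{common}
For every natural number $n$ there are $n$ vertices whose set of common neighbours is wide.
\end{lemma}

\begin{proof}
Suppose that this fails for $n$. We show that every full set $Z$ contains a cell $A$ and a full set $Z'$, lying in later rows, all of whose vertices miss $A$. Iterating this inside $Z'$ produces a sequence which contradicts Lemma \ref{nosequence}.

Let $W \subseteq Z$ be a union of $\omega$ cells in distinct rows. Among the finite sets $Y$ for which $W \cap \bigcap_{y \in Y} N(y)$ is wide, the empty set included, choose one of maximal size. This is possible because such sets have fewer than $n$ elements. Let $B_0, B_1, \dots$ be cells of $W \cap \bigcap_{y \in Y} N(y)$ in distinct rows. By maximality, every vertex outside $Y$ misses some $B_k$. The vertices of $Z \setminus Y$ whose rows come after all rows meeting $W$ form a full set. So for some $k$ a full subset $Z'$ of them consists of vertices which miss $A := B_k$.
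\end{proof}

Now we prove Theorem \ref{zykov}.

\medskip
\begin{proof}
By Lemma \ref{common} there are $|I|$ vertices whose set of common neighbours is wide. By Lemma \ref{inside} this set contains a copy of $G - I$. Together with the $|I|$ vertices it yields a copy of $G$ in $\Delta$.
\end{proof}

\section{A table}

The following table lists what the results above say about the relation $\omega_1^2 \arrows (\omega_1\omega, G)$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l||l|l}
$G$ & The relation & Reference\\\hline\hline
$K_3$ & holds & \cite{EH70, EH71}\\\hline
finite and $3$-colourable & holds & Theorem \ref{zykov}\\\hline
in $\mathcal{Z}$ & holds & Theorem \ref{zykov}\\\hline
finite & holds under $\MA_{\aleph_1}$ & \cite{B89}\\\hline
$K_4$ & fails under $\CH$ & \cite{BH87}\\\hline
suitable, finite, of girth $> g$ & fails under $\CH$ & Theorem \ref{main}\\\hline
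the shift graph & fails & Theorem \ref{countable}
\end{tabular}
\end{center}

\section{Problems \& Questions}

Theorems \ref{main} and \ref{positive} show that neither the girth nor the chromatic number of a finite graph decides whether it has to occur. We do not know what does.

\begin{problem}
Characterise the finite graphs $G$ for which $\ZFC$ proves $\omega_1^2 \arrows (\omega_1\omega, G)$.
\end{problem}

The graphs of Theorem \ref{main} come from Ramsey's theorem and a random choice, and they are very large. By Theorem \ref{positive} none of them is $3$-colourable.

\begin{question}
Is there a finite $4$-colourable triangle-free graph $G$ for which $\omega_1^2 \doesntarrow (\omega_1\omega, G)$ is consistent?
\end{question}

The hypothesis $2^\kappa = \kappa^+$ was used only to list the targets. In view of \cite{CGW20} one may hope to do with less.

\begin{question}
Does $\mathfrak{d} = \aleph_1$ imply that $\omega_1^2 \doesntarrow (\omega_1\omega, G)$ for finite graphs $G$ of arbitrarily large girth?
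\end{question}

Finally, Weinert \cite{W14} asks whether the relation $\omega_1\omega \arrows (\omega_1\omega, 3)$ can take the place of Martin's axiom in his computation of $r(\omega_1\omega m, n)$. The analogous question arises here.

\begin{question}
Does $\omega_1\omega \arrows (\omega_1\omega, 3)$ imply $\omega_1^2 \arrows (\omega_1\omega, G)$ for all finite triangle-free graphs $G$?
\end{question}

\end{document}
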